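\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{\bf Standard Model Plethystics with a Superpotential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the refined Hilbert series of the classical chiral ring of the MSSM in closed form, for any number $N\ge3$ of generations. We treat the vanishing superpotential, the minimal renormalizable superpotential, and its extensions by Dirac and by see-saw neutrinos. The principal component of the vacuum moduli space is proved to be an affine Calabi--Yau variety in every case, and it is the whole space except for the minimal superpotential. The minimal theory has a second component, which for three generations is Cohen--Macaulay but not Gorenstein. The chiral ring is reduced except in the see-saw theory, whose nilpotent operators we count. For three generations without superpotential, our formula corrects the series and the dimension reported by Xiao, He and Matti.
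\end{abstract}

\tableofcontents

\section{Introduction and Summary}

The vacua of a supersymmetric gauge theory form an algebraic variety, the vacuum moduli space (VMS). Its coordinates are the gauge invariant operators (GIOs), taken modulo the F-terms \cite{LT}. For the minimal supersymmetric Standard Model (MSSM), the GIOs were catalogued in \cite{GKM}, and the search for special geometry in the VMS was developed in \cite{GHJN,Gen}. The moduli space of sQCD is Calabi--Yau \cite{SQCD}, and He, Jejjala, Matti, Nelson and Stillman asked whether the same is true of the MSSM \cite[\S1]{Gen}.

The Plethystic Programme \cite{BFHH} studies such varieties through the Hilbert series, which counts the operators of each degree. Xiao, He and Matti \cite{XHM} applied it to the three-generation MSSM with superpotential $W=0$. They evaluated a Molien--Weyl integral by computer, obtained a sum of more than a thousand rational functions, and reported a VMS of dimension $40$. They left the case $W\neq0$ open.

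The strongest results we know for $W\ne0$ are due to He, Jejjala, Nelson, Schenck and Stillman \cite{HJNSS,Letter}. For three generations and the minimal superpotential, they showed with Gr\"obner bases that the VMS is the union of rational varieties $\cM_3$ and $\cM_2$, of dimensions $29$ and $15$. (A third branch of the F-flat locus maps to a line in $\cM_3$.) They identified $\cM_3$ as the quotient of a complete intersection of four quadrics, computed the ideal of $\cM_2$, and showed that only $\cM_3$ survives the addition of see-saw neutrinos. Their equations for $\cM_3$ describe a birational model, which determines neither the Hilbert series nor the singularities.

In this paper we determine the Hilbert series with and without superpotential and answer the Calabi--Yau question, for every $N\geq3$. The results are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
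\hline
Superpotential & VMS & Dimension & Hilbert series of the chiral ring\\ \hline
zero & $\cM_0$ & $15N-8$ & $\cH_+$\\
minimal & $\cM_3\cup\cM_2$ & $15N-16,\ \ 9N-12$ & $\cH_-+h_u\Theta_1$\\
Dirac & $\cM_D$ & $16N-16$ & $\cH_-\prod_i(1-n_i)^{-1}$\\
see-saw & $\cM_3$ & $15N-16$ & $\cH_-+h_u\Theta_1-h_u^2\Theta_2$\\ \hline
\end{tabular}
\end{center}
Here $h_u$ and $n_i$ are the fugacities of the up-type Higgs and of the neutrinos. The functions $\cH_\pm$ and $\Theta_\delta$ are the finite sums of products given in \eqref{eq:closed} and \eqref{eq:theta}. The varieties $\cM_0$, $\cM_3$ and $\cM_D$ are Calabi--Yau, whereas $\cM_2$ is not when $N=3$. At $N=3$ the first row has dimension $37$, the value expected from counting fields \cite{GKM,GHJN}. We explain in \S\ref{sec:unrefine} why the final series of \cite{XHM} cannot be correct.

Two observations make the problem tractable without a computer. The first is that wherever a Higgs field is non-zero, the F-terms align other weak doublets with it. This reduces the chiral ring to the invariants of a complete intersection and of one explicit module. The second is that, once the Molien--Weyl integral is split according to the sign of the baryon number, only five families of simple poles contribute, and none of them involves a fractional power.

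Section \ref{sec:PP} collects the definitions and the standard theorems that we use. Section \ref{sec:warm} treats two smaller problems which enter the proofs. Section \ref{sec:setup} sets up the integrals for the MSSM, proves the Calabi--Yau property and imposes the F-terms. Section \ref{sec:HS} evaluates and unrefines the series, and ends with the main theorem.

All rings in this paper are classical. The degrees of the Calabi--Yau components are obtained as finite sums, which we have not reduced to single numbers.

\section{Elements of the Plethystic Programme}\label{sec:PP}

\subsection{The Chiral Ring and its Hilbert Series}

Let a complex reductive group $G$ act linearly on fields $\phi$, and let $W(\phi)$ be invariant.

\begin{definition}
Put $\cF=\C[\phi]/(\partial W/\partial\phi)$. The \emph{chiral ring} is $\cF^G$, and the \emph{VMS} is the reduced variety of $\Spec\cF^G$. If $W$ is homogeneous for a multigrading that commutes with $G$, the \emph{Hilbert series} is $\sum_m\dim(\cF^G)_m\,t^m$. The variables $t$ are the \emph{fugacities}.
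\end{definition}

Taking invariants is exact. The Molien--Weyl formula expresses the Hilbert series of the invariants of a graded $G$-module as the average of its graded character over a maximal compact subgroup. Setting each fugacity equal to a positive power of one variable $t$ \emph{unrefines} the series. The unrefined series $H(t)$ has a pole at $t=1$ whose order is the dimension. We call $\lim_{t\to1}(1-t)^{\dim}H(t)$ the \emph{degree} for that grading.

\subsection{Calabi--Yau Cones}

\begin{definition}
An irreducible affine variety is \emph{Calabi--Yau} if it is normal and Gorenstein, has canonical singularities, and carries a nowhere vanishing algebraic top form on its smooth locus.
\end{definition}

We use the following facts about complex varieties.
\begin{enumerate}
\item[(F1)] Rational singularities are normal and Cohen--Macaulay, and normal toric varieties have them. If a variety with rational singularities has a nowhere vanishing top form on its smooth locus, its canonical sheaf is trivial, so it is Gorenstein with canonical singularities \cite[\S5.1--5.2]{KM}.
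\item[(F2)] If an effective Cartier divisor has rational singularities at a point, then so does the ambient scheme near that point \cite{Elkik}.
\item[(F3)] If a reductive group acts on an affine variety with rational singularities, the quotient has rational singularities \cite{Boutot}.
\item[(F4)] If a positively graded Cohen--Macaulay algebra has Hilbert series $H(t)$, its canonical module has Hilbert series $(-1)^{\dim}H(1/t)$. For a Gorenstein algebra this is $H(t)$ times a power of $t$ \cite{Stanley}.
\end{enumerate}

\begin{lemma}\label{lem:conifold}
Let $g_1,\dots,g_c$ be quadratic forms on $\C^n$. Suppose that on some coordinate subspace $\C^{4c}$ they become conifold equations $x_1x_2\pm x_3x_4$ in disjoint sets of variables. Then they form a regular sequence, and $\C[x]/(g)$ is a domain with rational singularities.
\end{lemma}

\begin{proof}
The $g_k$ and the remaining $n-4c$ coordinates are $n-3c$ homogeneous equations. They define a product of $c$ conifolds, which has dimension $3c$, so they form a regular sequence in any order. This product is normal and toric. Restoring the coordinates one at a time and applying (F2), we find that $\Spec\C[x]/(g)$ has rational singularities near the origin. By scaling, it has them everywhere. It is normal and connected, hence irreducible.
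\end{proof}

\section{Two Warm-up Problems}\label{sec:warm}

\subsection{sQCD with Three Colours}

Write $\chi_\mu$ for the character of a general linear group with highest weight $\mu$. For a partition $\mu$ with at most three rows, put $\mu+n=(\mu_1+n,\mu_2+n,\mu_3+n)$. The following calculation is standard. For exact sQCD series and their Schur expansions see \cite{SQCD,CM,JJK}.

\begin{lemma}\label{lem:sqcd}
Let $\cR$ and $\cS$ be sets of at least three variables of modulus less than one, and let $|x|=1$. The average of
\[
\prod_{a=1}^3\ \prod_{r\in\cR}(1-rz_a)^{-1}\prod_{s\in\cS}(1-s/z_a)^{-1}
\]
over $z\in U(3)$ with $\det z=x$ equals $\sum_IC_I+\sum_JC_J$. Here $I\subset\cS$ and $J\subset\cR$ run over the subsets of size three, and
\begin{align}
C_I&=\frac{1}{1-a_I}\prod_{s\in I}\frac1{\prod_{r\in\cR}(1-rs)\prod_{s'\in\cS\setminus I}(1-s'/s)},
& a_I&=x^{-1}\prod_{s\in I}s,\label{eq:CI}\\
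C_J&=\frac{b_J}{1-b_J}\prod_{r\in J}\frac1{\prod_{s\in\cS}(1-rs)\prod_{r'\in\cR\setminus J}(1-r'/r)},
& b_J&=x\prod_{r\in J}r.\label{eq:CJ}
\end{align}
Moreover, $\sum_JC_J$ is a polynomial divided by $\prod_{r,s}(1-rs)\prod_J(1-b_J)$.
\end{lemma}

\begin{proof}
By Cauchy's identity and the orthogonality of $SU(3)$ characters, the average is
\begin{equation}\label{eq:schur}
\sum_\mu\Big(\sum_{n\ge0}x^{-n}\chi_\mu(\cR)\chi_{\mu+n}(\cS)+\sum_{n\ge1}x^n\chi_{\mu+n}(\cR)\chi_\mu(\cS)\Big).
\end{equation}
Grouping the terms of Weyl's character formula gives
\[
\chi_{\mu+n}(\cS)=\sum_I\frac{\chi_\mu(I)\prod_{s\in I}s^n}{\prod_{s\in I,\,s'\notin I}(1-s'/s)} .
\]
Sum over $n$, and over $\mu$ by Cauchy's identity. The first half of \eqref{eq:schur} becomes $\sum_IC_I$, and in the same way the second becomes $\sum_JC_J$.

Multiplying $\sum_JC_J$ by the stated denominator and by the Vandermonde determinant of $\cR$ gives a polynomial antisymmetric in $\cR$. Such a polynomial is divisible by the Vandermonde determinant, which proves the last claim.
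\end{proof}

\subsection{Aligned Doublets}

For doublets of $SL_2$ write $[a,b]=a_1b_2-a_2b_1$. Let $\eta,\Phi_1,\dots,\Phi_n$ be doublets of variables. Let $P_j$ be the part of degree $j$ in $\eta$ of the ring
\[
\C[\eta,\Phi]\big/\big([\Phi_1,\eta],\dots,[\Phi_n,\eta]\big).
\]

\begin{lemma}\label{lem:align}
For $j\ge1$, the substitution $\Phi_p=\theta_p\eta$ identifies $P_j$ with the span of the monomials of $\C[\eta,\theta_1,\dots,\theta_n]$ that satisfy $\deg_\eta-\deg_\theta=j$. Thus $P_j\cong\bigoplus_{k\geq0}\Sym^{j+k}\C^2\otimes\Sym^k\C^n$, and $P_j$ contains no non-zero $SL_2$ invariant.
\end{lemma}

\begin{proof}
The substitution maps monomials onto the stated monomials. The relation $\eta_1\Phi_{p2}=\eta_2\Phi_{p1}$ exchanges the doublet index of a factor $\eta$ with that of any factor $\Phi_p$. Since $j\ge1$, all the doublet indices of a monomial can therefore be permuted freely. Hence two monomials with the same image are already equal in $P_j$.
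\end{proof}

\section{Molien--Weyl Integrals for the MSSM}\label{sec:setup}

\subsection{Fields and Superpotentials}

Fix $N\ge3$. Let $(z,y)\in GL_3\times SL_2$ and put $x=\det z$. The fields transform as follows, where $i=1,\dots,N$ labels the generation.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|cccccccc|}
\hline
Field & $Q$ & $U$ & $D$ & $L$ & $E$ & $H_u$ & $H_d$ & $\nu$\\ \hline
Action & $z\otimes y$ & $x^{-1}z^{-T}$ & $xz^{-T}$ & $x^{-1}y$ & $x^2$ & $xy$ & $x^{-1}y$ & $1$\\
Hypercharge & $\frac16$ & $-\frac23$ & $\frac13$ & $-\frac12$ & $1$ & $\frac12$ & $-\frac12$ & $0$\\
Fugacity & $q_i$ & $u_i$ & $d_i$ & $l_i$ & $e_i$ & $h_u$ & $h_d$ & $n_i$\\ \hline
\end{tabular}
\end{center}
A scalar $z=c$ acts on a field of hypercharge $Y$ by $c^{6Y}$. The complexified gauge group, made faithful, is $G=(GL_3\times SL_2)/\{\pm1\}$, of dimension $12$.

Let $p=1,\dots,3N$ combine generation and colour, so that each $Q_p$ is a doublet. Define the ring $S=\C[Q,U,D,L,E]$ and the doublets
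\[
A=\sum_pU_pQ_p,\qquad B=\sum_pD_pQ_p+\sum_iE_iL_i .
\]
They transform like $H_d$ and $H_u$ respectively. A doublet listed among the generators of an ideal stands for both of its components.

Besides $W=0$, we consider
\begin{equation}\label{eq:W}
\begin{aligned}
W_{\rm min}&=[H_u,H_d]+[A,H_u]+[H_d,B],\\
W_{\rm Dirac}&=W_{\rm min}+\textstyle\sum_i\nu_i[L_i,H_u],\\
W_{\text{see-saw}}&=W_{\rm Dirac}+\tfrac12\textstyle\sum_{i,j}M_{ij}\nu_i\nu_j ,
\end{aligned}
\end{equation}
with $M$ symmetric and invertible. The fields $\nu_i$ are present only in the last two theories. Any non-zero $\mu$-term and any invertible Yukawa matrices can be brought to this form by linear field redefinitions, as in \cite{HJNSS}. Homogeneity of \eqref{eq:W} is ensured by
\begin{equation}\label{eq:fug}
q_iu_i=l_in_i=h_d,\qquad q_id_i=l_ie_i=h_u,
\end{equation}
together with $l_1=\dots=l_N=l$ and $h_d=l^2h_u$ in the see-saw theory.

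\subsection{Three Calabi--Yau Quotients}

Let $\cM_0$, $\cM_3$ and $\cM_D$ be the affine quotients by $G$ of
\[
X_0=\Spec S[H_u,H_d],\qquad X_3=\Spec S/(A,B),\qquad X_D=\Spec S[\nu]/\big(A+\textstyle\sum_i\nu_iL_i,\,B\big).
\]
For $N=3$, the variety $X_3$ is the complete intersection found in \cite{HJNSS}.

The proof below descends an invariant volume form to the quotient. This method goes back to Knop \cite{Knop}, and is applied to complete intersections in \cite{HSS}. To use it, we must control the singularities and the locus where the gauge group is not completely broken.

\begin{proposition}\label{prop:CY}
The varieties $\cM_0$, $\cM_3$ and $\cM_D$ are Calabi--Yau, of dimensions $15N-8$, $15N-16$ and $16N-16$.
\end{proposition}

\begin{proof}
Let $\pi:X\to\cM$ be one of the three quotient maps.

\emph{Singularities.} For $X_3$ and $X_D$, set all variables to zero except
\[
U_p,Q_{p1}\ (p=1,2),\quad U_p,Q_{p2}\ (p=3,4),\quad D_p,Q_{p1}\ (p=5,6),\quad D_p,Q_{p2}\ (p=7,8).
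\]
The four equations become four conifold equations in disjoint variables. By Lemma \ref{lem:conifold}, $X$ is an integral complete intersection with rational singularities. This also holds for the affine space $X_0$. By (F3), $\cM$ has rational singularities.

\emph{Gauge fixing.} The map $(z,y)\mapsto(xz^{-T},x^{-1}y)$ has kernel $\{\pm1\}$. It identifies $G$ with the connected $12$-dimensional group $S(GL_3\times GL_2)$. Write $D^i$ and $U^i$ for the colour triplets of generation $i$. The triplets $D^i$ and $E_jU^i$ all transform by $xz^{-T}$. Choose three of them, $v_1,v_2,v_3$, and two leptons $L_k,L_m$. Then
\begin{equation}\label{eq:frame}
f=\det(v_1,v_2,v_3)\,[L_k,L_m]
\end{equation}
is invariant. On $X_f=\{f\ne0\}$, the pair of matrices $\big((v_1/f,v_2,v_3),(L_k,L_m)\big)$ defines an equivariant map to $S(GL_3\times GL_2)$. Hence $X_f$ is the product of $G$ with the fibre over the identity, that is, $X_f\cong G\times\cM_f$.

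\emph{Codimension.} We claim that the common zero set $\Sigma\subset X$ of all the invariants \eqref{eq:frame} has codimension at least two. Let $V$ be the space of all fields of $X$ other than $Q$. Then $\Sigma$ is the preimage of a subset of $V$ contained in
\[
\{\operatorname{rank}L\le1\}\ \cup\ \{E=0\}\ \cup\ \{\operatorname{rank}(U^1,\dots,U^N,D^1,\dots,D^N)\le2\}.
\]
These sets have codimensions $N-1$, $N$ and $2N-2$, all at least two. This proves the claim for $X_0$.

In the other two cases the equations are affine-linear in $Q$. They are independent whenever the vectors $(U_p),(D_p)\in\C^{3N}$ are independent, so $X$ is an affine bundle over that part of $V$. The rest of $V$ has codimension $3N-1$. Its preimage has codimension at least $3N-5\ge4$ in $X$, because $X$ has codimension four in the space of all fields. The claim follows. In particular $\dim\cM=\dim X-12$.

The common zero set of the $f$ in $\cM$ also has codimension at least two. Indeed, suppose that it contained a prime divisor. As $\cM$ is normal, this divisor would be defined by one equation on some open set meeting it. As $\pi$ is surjective, the pull-back of that equation would cut out a non-empty hypersurface inside $\Sigma$, which is impossible.

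\emph{The volume form.} The smooth locus of $X$ carries a nowhere vanishing top form $\Omega$. For $X_0$ it is the coordinate volume form, and otherwise it is the Poincar\'e residue of that form along the four equations. The group $G$ acts on $\Omega$ by a character. Its hypercharge is the total hypercharge of the fields minus that of the equations. Each generation contributes
\[
6\cdot\tfrac16-3\cdot\tfrac23+3\cdot\tfrac13-2\cdot\tfrac12+1=0 .
\]
The pair of Higgs doublets contributes zero, and so does the pair of doublet equations. Thus $\Omega$ is invariant.

Contract $\Omega$ with the vector fields of a basis of $\mathfrak g$. Since $G$ acts trivially on $\bigwedge^{12}\mathfrak g$, the result is invariant. On $X_f\cong G\times\cM_f$ it is the pull-back of a nowhere vanishing top form on the smooth locus of $\cM_f$. These forms agree on overlaps. Their common domain omits a set of codimension at least two, so they extend without zeros to the whole smooth locus of $\cM$. Now (F1) applies.
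\end{proof}

The vanishing of the hypercharge sum is the cancellation of the mixed gauge--gravitational anomaly. This is what makes the volume form gauge invariant.

To write the Hilbert series, let $y^{\pm1}$ now denote the eigenvalues of the $SU(2)$ element. Put $y_1=xy$, $y_2=x/y$, and
\[
\cR=\{q_iy,\ q_i/y\}_{i=1}^N,\qquad \cS=\{u_i/x,\ d_ix\}_{i=1}^N .
\]
With $C_I$ and $C_J$ as in \eqref{eq:CI} and \eqref{eq:CJ}, define
\begin{equation}\label{eq:Z}
Z_I=F_\pm C_I,\quad Z_J=F_\pm C_J,\quad
F_\pm=\frac{(1-y^2)(1-y^{-2})\prod_{\alpha=1}^2\big[(1-h_uy_\alpha)(1-h_d/y_\alpha)\big]^{\mp1}}
{2\prod_{i=1}^N(1-e_iy_1y_2)(1-l_i/y_1)(1-l_i/y_2)} ,
\end{equation}
and
\begin{equation}\label{eq:int}
\cH_\pm=\oint_{|x|=1}\frac{dx}{2\pi ix}\oint_{|y|=1}\frac{dy}{2\pi iy}\ \Big(\sum_IZ_I+\sum_JZ_J\Big).
\end{equation}
We treat all fugacities in \eqref{eq:int} as independent. By Lemma \ref{lem:sqcd}, $\cH_\pm$ is holomorphic on the open unit polydisc.

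\begin{proposition}\label{prop:MW}
The Hilbert series of $\cM_0$ is $\cH_+$. Those of $\cM_3$ and $\cM_D$ are $\cH_-$ and $\cH_-\prod_i(1-n_i)^{-1}$, restricted to \eqref{eq:fug}.
\end{proposition}

\begin{proof}
This is the Molien--Weyl formula, with the colour average done by Lemma \ref{lem:sqcd}. The square bracket in $F_+$ counts the Higgs fields. In $F_-$ it is the Koszul factor of the four equations, which form a regular sequence.
\end{proof}

For $N=3$, the function $\cH_+$ is the series studied in \cite{XHM}.

\subsection{Imposing the F-terms}

The F-term equations of \eqref{eq:W} are
\begin{equation}\label{eq:F}
\begin{gathered}
H_d=A+\textstyle\sum_i\nu_iL_i,\qquad H_u=B,\qquad [Q_p,H_u]=[Q_p,H_d]=[L_i,H_d]=0,\\
U_pH_u=D_pH_d,\qquad \nu_iH_u=E_iH_d,\qquad [L_i,H_u]+(M\nu)_i=0 .
\end{gathered}
\end{equation}
In the Dirac theory $M=0$. In the minimal theory $\nu=0$ and the last equation is absent.

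Where $H_u\neq0$, all the $Q_p$ point along it. We describe their common direction by an auxiliary doublet $\eta$, transforming like $H_u$. Introduce also a gauge singlet $\lambda$, and weak singlets $\theta_p$ such that $\theta_p\eta$ transforms like $Q_p$. Put
\[
T=\C[\eta,\theta,\lambda,D,L,E]\Big/\Big(\sum_iE_iL_i-\lambda\eta\Big),\qquad \sigma=\sum_pD_p\theta_p+\lambda .
\]
The two equations restrict to $E_1L_{11}+E_2L_{21}$ and $E_3L_{32}-\lambda\eta_2$ on a coordinate subspace. By Lemma \ref{lem:conifold}, $T$ is a domain with rational singularities.

Give $\eta,\theta,\lambda$ the fugacities $1,q_i,h_u$. Give them also the auxiliary charges $1,-1,-1$, the other fields having charge zero. Let $T_\delta$ be the part of charge $\delta$, and let $\Theta_\delta$ be the Hilbert series of $T_\delta^G$. The substitution
\begin{equation}\label{eq:sub}
U_p\mapsto0,\qquad Q_p\mapsto\theta_p\eta
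\end{equation}
maps $S$ onto $T_0$, since $\lambda\eta=\sum_iE_iL_i$. It sends $A$ to $0$ and $B$ to $\sigma\eta$.

Define $\cM_2=\Spec T_0^G$. It is irreducible, and has rational singularities by (F3). We have $\dim T=9N+1$. After inverting $\lambda\eta_1$, the ring $T$ is obtained from $T_0$ by adjoining $\eta_1^{\pm1}$, so $\dim T_0=9N$. Gauge fixing with $f=\det(D^1,D^2,D^3)[L_1,L_2]$ then gives $\dim\cM_2=9N-12$.

\begin{proposition}\label{prop:ring}
The chiral rings of \eqref{eq:W} are as follows.
\begin{enumerate}
\item[(i)] For $W_{\rm Dirac}$, $\cF^G=\C[\cM_D]$.
\item[(ii)] For $W_{\rm min}$, $\cF^G$ is reduced, with irreducible components $\cM_3$ and $\cM_2$. There is an exact sequence
\[
0\to T_1^G\to\cF^G\to\C[\cM_3]\to0 .
\]
\item[(iii)] For $W_{\text{\rm see-saw}}$, there is an exact sequence
\[
0\to T_1^G/\sigma T_2^G\to\cF^G\to\C[\cM_3]\to0 .
\]
Its first term is the nilradical, which is non-zero and has square zero.
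\end{enumerate}
In (ii) and (iii) the first map multiplies fugacities by $h_u$.
\end{proposition}

\begin{proof}
The first two equations in \eqref{eq:F} eliminate the Higgs fields. So $\cF$ is generated by the doublets $\Phi\in\{Q_p,L_i\}$ and by weak singlets. Each $\Phi$ satisfies $[\Phi,H_d]=0$. The ideal $(H_d)\subset\cF$ is therefore a quotient of $P_1$ tensored with a ring of weak singlets. By Lemma \ref{lem:align} it contains no invariants. Hence, in all three theories,
\[
\cF^G=(\cF')^G,\qquad \cF'=\cF/(H_d).
\]

(i) Here every $\Phi$ also satisfies $[\Phi,H_u]=0$, so we may discard $(H_u)$ in the same way. What remains is $\C[X_D]$.

(ii) Here $\cF'=S/(A,\,[Q_p,B],\,U_pB)$. Let $K$ be the ideal of $\cF'$ generated by $B$, so that $\cF'/K=\C[X_3]$.

We first present $T_1$ as an $S$-module. Apply Lemma \ref{lem:align} with $j=1$ to the doublets $Q_p=\theta_p\eta$ and $\Lambda=\lambda\eta$. Then adjoin $D,L,E$ and impose $\Lambda=\sum_iE_iL_i$. Since $[B,\eta]=[\Lambda,\eta]+\sum_pD_p[Q_p,\eta]$, the result is
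\begin{equation}\label{eq:T1}
T_1=(S\eta_1\oplus S\eta_2)\big/\big\langle U_p\eta,\ [Q_p,\eta],\ [B,\eta]\big\rangle .
\end{equation}
These relations hold in $\cF'$ with $B$ in place of $\eta$. Thus $\eta\mapsto B$ defines a surjection $T_1\to K$.

The substitution \eqref{eq:sub} descends to a surjection $\cF'\to T_0$. The composite $T_1\to K\to T_0$ is multiplication by $\sigma$, which is injective because $T$ is a domain. It follows that $K\cong T_1$, which gives the exact sequence. It also follows that $\cF'$ embeds in $\C[X_3]\times T_0$. So $\cF^G$ is reduced and its spectrum is $\cM_3\cup\cM_2$.

The invariant $[L_1,B]$ vanishes on $\cM_3$ and restricts to $\sigma[L_1,\eta]\ne0$ on $\cM_2$. Also $\dim\cM_2<\dim\cM_3$. Hence neither variety contains the other.

(iii) Eliminate $\nu=-M^{-1}[L,B]$ and put $A'=A+\sum_i\nu_iL_i$, so that $A'\equiv A$ modulo $B$. Then
\[
\cF'=S\big/\big(A',\ [Q_p,B],\ U_pB,\ [L_i,B]B\big).
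\]
Again let $K$ be the ideal generated by $B$, so that $\cF'/K=\C[X_3]$. Every $\Phi$ satisfies $[\Phi,B]B=0$. Hence $K^2$ is a quotient of $P_2$ tensored with weak singlets, and contains no invariants. Therefore $K^G=(K/K^2)^G$, and $K^G$ has square zero.

The ideal $\mathfrak a=(A,B)=(A',B)$ of $S$ is generated by a regular sequence. So $\mathfrak a/\mathfrak a^2$ is free over $S/\mathfrak a$ on the components of $A'$ and $B$. As $[L_i,B]B\in\mathfrak a^2$, we obtain
\[
K/K^2\cong\big((S/\mathfrak a)\eta_1\oplus(S/\mathfrak a)\eta_2\big)\big/\big\langle U_p\eta,\ [Q_p,\eta]\big\rangle=T_1/\mathfrak aT_1 ,
\]
where the last step uses \eqref{eq:T1}. Moreover $\mathfrak aT_1=\sigma(\eta_1T_1+\eta_2T_1)=\sigma T_2$. The element $\sigma$ is gauge invariant, so taking invariants gives the exact sequence.

Since $\C[\cM_3]$ is a domain, $K^G$ is the nilradical. It contains the class of $[L_1,\eta]$, which is the operator $[L_1,H_u]$. This class is non-zero, because every term of an element of $\sigma T_2$ has degree at least three in the variables of $T$.
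\end{proof}

\section{Evaluating the Hilbert Series}\label{sec:HS}

\subsection{Poles and Residues}

Each factor in the denominator of $Z_I$ or $Z_J$ has the form $1-m$, where $m$ is a Laurent monomial in $y_1$, $y_2$ and the fugacities. For the upper sign these include the Higgs factors. If $1-m$ and $1-m'$ are two denominator factors of a function $Z$, write
\[
Z[m,m']=(1-m)(1-m')\,Z\,\Big|_{m=m'=1}.
\]
Thus we delete the two factors and substitute for $y_1,y_2$ in the others.

Call $(m,m')$ \emph{admissible} for $I$ or $J$ if both factors occur in the denominator given by \eqref{eq:CI}, \eqref{eq:CJ} and \eqref{eq:Z}, and the pair has one of the forms in Table \ref{tab:poles}. In each case $m=m'=1$ has a unique solution, and $y_1,y_2$ are Laurent monomials in the fugacities.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|l|l|}
\hline
 & Term & $m$ & $m'$ & Condition\\ \hline
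(a) & $Z_I$ & $cy_2$ & $c'y_1$ & $c\ne c'$\\
(b) & $Z_I$ & $cy_2$ or $c/y_1$ & $e_iy_1y_2$ or $a_I=d_id_jd_k\,y_1y_2$ & \\ \hline
(c) & $Z_J$ & $c/y_1$ & $c'/y_2$ & $c\ne c'$\\
(d) & $Z_J$ & $q_iu_j/y_1$ & $q_ky_1/(q_iy_2)$ & $k\ne i$\\
(e) & $Z_J$ & $c/y_\alpha$ & $b_J=q_iq_jq_k\,y_\alpha^2/y_\beta$ & $\{\alpha,\beta\}=\{1,2\}$\\ \hline
\end{tabular}
\caption{The five families of poles. Here $c$ and $c'$ are monomials in the fugacities.}\label{tab:poles}
\end{table}

\begin{proposition}\label{prop:closed}
For $N\ge3$ and either sign, we have the identity of rational functions
\begin{equation}\label{eq:closed}
\cH_\pm=\sum_{\substack{I\subset\cS\\|I|=3}}\ \sum_{(m,m')}Z_I[m,m']\ +\sum_{\substack{J\subset\cR\\|J|=3}}\ \sum_{(m,m')}Z_J[m,m'] ,
\end{equation}
where the inner sums run over the admissible pairs.
\end{proposition}

This is a residue formula of Jeffrey--Kirwan type \cite{JK}, but we derive it directly. As in Weyl's character formula, individual terms have poles which cancel in the sum. The sum is regular on the whole unit polydisc. Specializations such as \eqref{eq:fug} are to be made in the sum, or equivalently by taking a limit.

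\begin{proof}
By analytic continuation it suffices to treat generic fugacities in a non-empty open subset of the polydisc. We take $u_i,l_i,h_d$ to be much smaller in modulus than all of $q_jd_k$ and $h_u$, and we take distinct monomials in the fugacities to have distinct moduli.

We use the residue theorem in the following form. Suppose that a rational function $\varphi(\xi)$ is regular on $|\xi|=1$, vanishes at infinity, and has only simple poles $\xi_k$ outside the unit circle. Then
\begin{equation}\label{eq:out}
\oint_{|\xi|=1}\frac{d\xi}{2\pi i\xi}\,\varphi(\xi)=\sum_k\,(1-\xi/\xi_k)\,\varphi(\xi)\Big|_{\xi=\xi_k}.
\end{equation}

\emph{The terms $Z_I$: the $y$ integral.} Each $Z_I$ is regular on the torus $|x|=|y|=1$, so we may integrate it separately. Its $y$-dependent denominator is
\[
\prod_f(1-fy_1)(1-fy_2)\prod_g(1-g/y_1)(1-g/y_2).
\]
Here $f$ runs over the $q_id_j$ with $d_jx\in I$, and $g$ runs over the $l_i$ and the $q_iu_j$ with $u_j/x\in I$. For the upper sign we include $f=h_u$ and $g=h_d$. By our choice of fugacities, $|g|<|f|$.

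There are at least $4N$ pairs of factors, and the numerator is $O(y^{-4})$ as $y\to0$. So $Z_I$ vanishes at $y=0$. The poles inside $|y|=1$ are the simple poles $y=fx$ and $y=g/x$. The integral is therefore the sum of $(1-m)Z_I|_{m=1}$ over $m=fy_2$ and $m=g/y_1$.

\emph{The terms $Z_I$: the $x$ integral.} These residues are functions of $\xi=x^2=y_1y_2$, with
\[
(y_1,y_2)=(f\xi,\,1/f)\qquad\text{or}\qquad(y_1,y_2)=(g,\,\xi/g).
\]
As $\xi\to\infty$, the numerator of $F_\pm$ is $O(\xi^2)$. The factors $1-e_i\xi$ contribute $O(\xi^{-N})$, and the reciprocal of every other denominator factor is bounded. Since $N\ge3$, the residues vanish at infinity.

The poles at $\xi=g/f$, $\xi=gg'$ and $\xi=u_i/d_j$ lie inside the unit circle. So do those of $1-a_I$ when $I$ contains two or three of the $u_i/x$. When it contains exactly one, $a_I$ is independent of $\xi$. Outside the circle there remain only:
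\begin{itemize}
\item the poles $\xi=1/e_i$;
\item the pole $\xi=1/(d_id_jd_k)$, when $I=\{d_ix,d_jx,d_kx\}$;
\item the poles $\xi=1/(ff')$ of $1-f'y_1$, when $m=fy_2$.
\end{itemize}
The pole with $f'=f$ is cancelled by $1-y^2$. The others are distinct and simple, and \eqref{eq:out} yields families (a) and (b).

\emph{The terms $Z_J$: the $x$ integral.} A single $Z_J$ can be singular on the contour, so we work with $Z=\sum_JZ_J$. By Lemma \ref{lem:sqcd}, no factor $1-r'/r$ is needed in its denominator. The denominator monomials with a negative power of $x$ are then $c/y_1$ and $c/y_2$. Here $c$ runs over the $q_iu_j$, the $l_i$ and, for the upper sign, $h_d$.

As $x\to0$, the numerator of each $Z_J$ is $O(x^{-2})$ and the lepton doublets contribute $O(x^{2N})$. So $Z$ vanishes at $x=0$. For $|y|=1$ and $y^2\ne1$, the $x$ integral is therefore
\[
\sum_c(\varphi_c^1+\varphi_c^2),\qquad \varphi_c^\alpha=(1-c/y_\alpha)\,Z\,\big|_{y_\alpha=c}.
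\]

\emph{The terms $Z_J$: the $y$ integral.} Put $\zeta=y^2$. In $\varphi_c^1$ we have $(y_1,y_2)=(c,c/\zeta)$. As $\zeta\to\infty$, the numerator of $F_\pm$ is $O(\zeta^2)$ and the factors $1-l_i/y_2$ contribute $O(\zeta^{-N})$. All other factors of each $Z_J$, including $b_J/(1-b_J)$, stay bounded. So $\varphi_c^1$ vanishes at infinity.

The factor $1-c/y_2=1-\zeta$ is cancelled by the numerator, so $\varphi^1_c$ is regular on $|\zeta|=1$. Every denominator monomial with a negative power of $\zeta$ has a coefficient of modulus less than one, and gives poles inside the circle. The poles outside come from $1-c'/y_2$ with $|c'|<|c|$, and from $1-b_J$ with $b_J=q_iq_jq_k\,y_1^2/y_2$. They are distinct and simple. By \eqref{eq:out}, the integral of $\varphi_c^1$ is
\[
\sum_{|c'|<|c|}Z[c/y_1,\,c'/y_2]\ +\sum_{J\subset\{q_1y,\dots,q_Ny\}}Z[c/y_1,\,b_J].
\]
As $Z$ is symmetric under $y\to1/y$, the integral of $\varphi_c^2$ is the same with $y_1$ and $y_2$ exchanged. After summing over $c$, each ordered pair $c\ne c'$ occurs exactly once.

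It remains to distribute these residues among the $Z_J$. Suppose first that no ratio $r'/r$ of distinct elements of $\cR$ equals $1$ at the pole. Then $Z[m,m']$ is the sum of $Z_J[m,m']$ over those $J$ whose denominator contains both factors. This gives terms of families (c) and (e).

A ratio can equal $1$ only if $y^2=q_i/q_k$ for some $i,k$. At our poles $y^2$ is $c/c'$ or $(c\,q_iq_jq_k)^{\pm1}$. So the only exceptional case is $c=q_iu_j$ and $c'=q_ku_j$, with $k\ne i$. Put $r=q_i/y$, $r'=q_ky$ and $s=u_j/x$. The only elements of $\cR$ that coincide at this pole are $r$ and $r'$.

Only subsets $J$ containing $r$ contribute to $\varphi_c^1$. After $1-rs$ has been deleted, each such $Z_J$ has exactly one denominator factor vanishing at the pole. This factor is $1-r's$ if $r'\in J$, and $1-r'/r$ if $r'\notin J$. On $rs=1$, both equal $1-c'/y_2$. The first case supplies the remaining terms of family (c), and the second is family (d).
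\end{proof}

\subsection{The Contribution of the Second Component}

For $N$ variables $w=(w_1,\dots,w_N)$, define the Weyl symmetrization
\[
\mathsf W_w[\varphi]=\sum_{\rho\in S_N}\rho\Big(\varphi\prod_{i<j}(1-w_j/w_i)^{-1}\Big).
\]
It sends $w^\mu$ to $\chi_\mu(w)$ for every dominant weight $\mu$.

\begin{proposition}\label{prop:theta}
For $\delta\ge0$,
\begin{multline}\label{eq:theta}
\Theta_\delta=\mathsf W_q\mathsf W_d\mathsf W_l\Bigg[
\frac{l_1^\delta}{(1-h_ul_1)(1-h_ul_1l_2/l_N)\prod_{k=1}^3(1-l_1^k\,q_1\cdots q_k\,d_1\cdots d_k)}\\
\times\Big(\frac1{1-h_uq_1q_2q_3\,l_1^3/l_N}+\frac{d_1d_2d_3\,l_1l_2}{1-d_1d_2d_3\,l_1l_2}\Big)\Bigg],
\end{multline}
where \eqref{eq:fug} is imposed after symmetrizing.
\end{proposition}

\begin{proof}
The ring $T$ is the tensor product of $\C[\theta,D]$ and a ring $T'$ in the variables $L,\eta,E,\lambda$. Only the first factor carries colour, and only the second carries weak isospin.

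Put $n_\pm=\max(\pm n,0)$. By \eqref{eq:schur}, the $SL_3$ invariants of $\C[\theta,D]$ split into pieces with characters
\[
\chi_{\mu+n_+}(q)\,\chi_{\mu+n_-}(d),
\]
one for each $n\in\mathbb Z$ and each partition $\mu$ with at most three rows. The field $\theta$ has hypercharge $-\frac13$. So this piece has hypercharge $-n$ and auxiliary charge $-|\mu|-3n_+$.

The equations of $T'$ say that the $2\times(N+1)$ matrix $(L_1,\dots,L_N,\eta)$ annihilates the vector $(E_1,\dots,E_N,-\lambda)$. Consider the dense open set on which the matrix has rank two and the vector is non-zero. It is a principal $GL_2\times\C^*$ bundle over the variety of flags $\C^2\subset\C^N\subset\C^{N+1}$. Hence the $SL_2$ invariants of degree $2\alpha$ in the matrix and $\beta$ in the vector embed in the space of sections of a line bundle on that variety.

By the Borel--Weil theorem this space of sections is irreducible under $GL_{N+1}$ \cite{FH}. The invariants contain the non-zero highest weight vector $[L_1,L_2]^\alpha\lambda^\beta$. They therefore form the irreducible module of highest weight $(\alpha,\alpha,0,\dots,0,-\beta)$.

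By the interlacing rule, this module restricts to the sum of the $GL_N$-modules of highest weights $(\alpha,i,0,\dots,0,-j)$, with $0\le i\le\alpha$ and $0\le j\le\beta$. Their highest weight vectors are
\[
[L_1,\eta]^a\,[L_1,L_2]^i\,E_N^{\,j}\,\lambda^b,\qquad a=\alpha-i,\quad b=\beta-j .
\]
Such a vector has hypercharge $j-i$ and auxiliary charge $a-b$.

Requiring total hypercharge $0$ and total auxiliary charge $\delta$ gives
\begin{equation}\label{eq:pos}
\begin{gathered}
\Theta_\delta=\sum_\mu\ \sum_{b,i,j\ge0}h_u^{\,j+b}\,\chi_{\mu+n_+}(q)\,\chi_{\mu+n_-}(d)\,\chi_{(a+i,\,i,\,0,\dots,0,\,-j)}(l),\\
n=j-i,\qquad a=\delta+b+|\mu|+3n_+ .
\end{gathered}
\end{equation}
Write each character as a Weyl symmetrization. The sums over $b$, over $\min(i,j)$, over the numbers of columns of $\mu$ of heights $1,2,3$, and over $n\ge0$ or $n<0$ are then geometric. In that order they produce the factors of \eqref{eq:theta}.
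\end{proof}

\subsection{Unrefined Series and Degrees}\label{sec:unrefine}

Give each fugacity a positive weight, and write $w(m)$ for the resulting weight of a Laurent monomial $m$. Each summand of \eqref{eq:closed} is $\frac12$ times a monomial times a ratio of products of binomials $1-m$. The denominator has
\[
(12N-8)+(3N-2\pm4)-2=15N-12\pm4
\]
more binomials than the numerator. The three terms on the left come from $C_I$ or $C_J$, from $F_\pm$, and from the deleted factors. The total agrees with the dimensions in Proposition \ref{prop:CY}.

\begin{corollary}\label{cor:deg}
In each summand of \eqref{eq:closed}, replace every binomial $1-m$ by $w(m)$ and the monomial prefactor by $1$. The resulting rational function $\gamma_\pm(w)$ is regular at all positive weights. The degree of $\cM_0$ is $\gamma_+(w)$. For weights obeying \eqref{eq:fug}, the degree of $\cM_3$ is $\gamma_-(w)$ and that of $\cM_D$ is $\gamma_-(w)/\prod_iw(n_i)$.
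\end{corollary}

\begin{proof}
Expand the Koszul factor, if present, into characters of $G$. This writes $\cH_\pm$ as a finite combination of Hilbert series of modules of covariants, which are finitely generated over the invariants. Hence $\cH_\pm=P/\prod_k(1-m_k)$, with $P$ a polynomial and the $m_k$ non-constant monomials with non-negative exponents.

Unrefine and put $t=e^{-\tau}$. The Laurent coefficients at $\tau=0$ are rational in $w$, with poles only where some $w(m_k)$ vanishes. They are thus regular at positive weights. For generic real $w$ we may compute them term by term from \eqref{eq:closed}, using $1-m=\tau w(m)+O(\tau^2)$. The leading coefficient is $\gamma_\pm(w)$.
\end{proof}

\paragraph{Comparison with the earlier series.} For $N=3$, the unrefined series of \cite{XHM} begins $1+2t^2+4t^3+\cdots$ and has a pole of order $40$ at $t=1$. With the weights used there, the only fields of weight less than $8$ are the up-type antiquarks. No non-constant monomial in these has hypercharge zero, so the coefficients of $t,\dots,t^7$ must vanish. By Proposition \ref{prop:CY}, the pole must have order $37$. That series, and the degree extracted from it, should be replaced by \eqref{eq:closed} and Corollary \ref{cor:deg}.

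\paragraph{Palindromy.} Take $N=3$ and give $Q,U,D,L,E$ weight one. Give the Higgs fields weight one in $\cH_+$, and weight two in $\cH_-$ as \eqref{eq:fug} requires. The volume forms of Proposition \ref{prop:CY} then have weights $49$ and $45-8=37$. By (F4),
\[
\cH_+(1/t)=-t^{49}\,\cH_+(t),\qquad \cH_-(1/t)=-t^{37}\,\cH_-(t).
\]

\paragraph{The second component for three generations.} Keep $q_i=d_i=l_i=t$ and $h_u=t^2$. Let $\mathsf d(a,b)=\frac12(a+1)(b+1)(a+b+2)$ be the dimension of the $SL_3$-module with Dynkin labels $[a,b]$. Cauchy's identity gives $\sum_{|\mu|=c}\chi_\mu(1,1,1)^2=\binom{c+8}8$. With $m=b+|\mu|$ and $k=\min(i,j)$, formula \eqref{eq:pos} becomes
\begin{multline}\label{eq:N3}
\Theta_\delta(t)=t^\delta\sum_{m,k\ge0}\binom{m+9}{9}t^{3(m+k)}
\Big[\sum_{n\ge0}\mathsf d(m+3n+\delta,\,2k+n)\,t^{7n}\\
+\sum_{n\ge1}\mathsf d(m+\delta,\,2k+n)\,t^{5n}\Big].
\end{multline}
In particular, the Hilbert series of $\cM_2$ is
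\[
\Theta_0(t)=1+36t^3+3t^5+495t^6+24t^7+90t^8+\cdots .
\]

This can be compared with the Gr\"obner basis computation of \cite{Letter}, which finds $69$ non-zero GIOs on $\cM_2$ and $6$ linear relations among them. In agreement with this, $36+3+24=63$. Furthermore, the $60$ operators of weights $3$ and $7$ have $1830$ quadratic monomials. These lie in the terms $n=0,1,2$ of the first sum in \eqref{eq:N3}, at weights $6,10,14$, whose coefficients are $495$, $414$ and $105$. The difference $1830-1014=816$ coincides with the number of quadrics reported there.

\begin{proposition}\label{prop:M2}
For $N=3$, the variety $\cM_2$ is not Gorenstein. In the grading above, its degree is $18076/(3^9\cdot5^2\cdot7^4)$.
\end{proposition}

\begin{proof}
For any polynomial $p$, we have $\sum_{m\ge m_0}p(m)t^{-m}=-\sum_{m<m_0}p(m)t^{-m}$ as rational functions. Apply this to the sums over $m$, $k$ and $n$ in $\Theta_0(1/t)$. The polynomial $\binom{m+9}9$ vanishes for $-9\le m\le-1$. So the lowest power of $t$ comes from $m=-10$, $k=-1$ and the term $n=0$ of the second inner sum. Since $\binom{-1}9=-1$ and $\mathsf d(-10,-2)=-45$,
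\[
(-1)^{15}\,\Theta_0(1/t)=45\,t^{33}+\cdots .
\]
By (F4), a Gorenstein ring would give leading coefficient $1$.

For the degree put $t=e^{-\tau}$. Only the cubic part $\frac12ab(a+b)$ of $\mathsf d(a,b)$ contributes to the pole of order $15$. As $\tau\to0$,
\[
\sum_m\binom{m+9}9m^r\,t^{3m}\sim\frac{(r+9)!}{9!}\,(3\tau)^{-10-r},\qquad \sum_nn^r\,t^{cn}\sim r!\,(c\tau)^{-1-r}.
\]
The two inner sums of \eqref{eq:N3} then give
\[
\frac1{3^{11}}\Big[\frac1{14}\Big(\frac{100}9+\frac{14}3+\frac{200}{147}+\frac{72}{343}\Big)+\frac1{10}\Big(\frac{100}9+\frac{10}3+\frac4{15}\Big)\Big]=\frac{18076}{3^9\cdot5^2\cdot7^4},
\]
where the terms in each round bracket are ordered by the power of $n$.
\end{proof}

In Proposition \ref{prop:ring}(iii), $\sigma$ is a non-zero element of the domain $T$ and has fugacity $h_u$. So $T_1^G/\sigma T_2^G$ has Hilbert series $\Theta_1-h_u\Theta_2$. Combining this with Propositions \ref{prop:CY}--\ref{prop:ring}, \ref{prop:closed}, \ref{prop:theta} and \ref{prop:M2} proves the main result.

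\begin{theorem}\label{thm:main}
Consider the MSSM with $N\ge3$ generations. Let $\cH_\pm$ and $\Theta_\delta$ be the finite sums \eqref{eq:closed} and \eqref{eq:theta}. When $W\ne0$, assume that the $\mu$-term is non-zero and that the Yukawa and Majorana matrices present are invertible, and restrict the fugacities as in \S\ref{sec:setup}.
\begin{enumerate}
\item For $W=0$, the Hilbert series is $\cH_+$. The VMS is Calabi--Yau of dimension $15N-8$.
\item For $W_{\rm min}$, the Hilbert series is $\cH_-+h_u\Theta_1$ and the chiral ring is reduced. The VMS has exactly two irreducible components. The first, $\cM_3$, is Calabi--Yau of dimension $15N-16$, with Hilbert series $\cH_-$. The second, $\cM_2$, has dimension $9N-12$, rational singularities and Hilbert series $\Theta_0$. For $N=3$ it is not Gorenstein.
\item For $W_{\rm Dirac}$, the Hilbert series is $\cH_-\prod_i(1-n_i)^{-1}$ and the chiral ring is reduced. The VMS is Calabi--Yau of dimension $16N-16$.
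\item For $W_{\text{\rm see-saw}}$, the Hilbert series is $\cH_-+h_u\Theta_1-h_u^2\Theta_2$. The VMS is the Calabi--Yau variety $\cM_3$. The terms $h_u\Theta_1-h_u^2\Theta_2$ count the nilradical, which is non-zero and has square zero.
\end{enumerate}
\end{theorem}

\end{document}
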